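\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\nod}{\mathrm{nod}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\st}{\;:\;}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\dualprod}[2]{\langle #1, #2 \rangle}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
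\DeclareMathOperator{\dive}{div}

\allowdisplaybreaks

\title[Minimal action nodal solutions for the Choquard equation]
{Minimal action nodal solutions for the Choquard equation: existence in the whole range and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Choquard equation; Schr\"odinger--Newton equation; nodal solution;
locally sublinear nonlinearity; Poho\v zaev identity; reflection positivity.}

\subjclass[2020]{35J91 (35B06, 35J20)}


\begin{document}

\begin{abstract}
We prove that the Choquard equation
\[
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^{p - 2} u \quad \text{in \(\R^N\)}
\]
has a solution of least action among its sign-changing solutions in the whole range
\(\frac{N - 2}{N + \alpha} < \frac{1}{p} < \frac{N}{N + \alpha}\), which is optimal.
This was known for \(p \ge 2\). When \(p < 2\), minimization on the Nehari nodal set fails, and we show instead,
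by a weighted Poho\v zaev identity, that sign-changing solutions cannot converge to a positive one.
When \(p \ge 2\) and \(\alpha \le 2\), which includes the Schr\"odinger--Newton equation,
we prove that all minimal action nodal solutions are axially symmetric, and that they are odd in dimension one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the sign-changing, or \emph{nodal}, solutions of the Choquard equation
\begin{equation}
\label{eqC}
\tag{$\mathcal{C}$}
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^{p - 2} u \quad \text{in \(\R^N\)}.
\end{equation}
Here \(N \ge 1\), \(\alpha \in (0, N)\), and \(I_\alpha\) is the Riesz kernel
\[
 I_\alpha (x) = \frac{\Gamma (\frac{N - \alpha}{2})}{\Gamma (\frac{\alpha}{2}) \pi^{N/2} 2^\alpha}\, \abs{x}^{\alpha - N}.
\]
The choice \(N = 3\), \(\alpha = p = 2\) gives the \emph{Choquard--Pekar} or \emph{Schr\"odinger--Newton equation};
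the survey \cite{Guide} describes its origins.
We assume throughout that
\begin{equation}
\label{eqRange}
 \frac{N - 2}{N + \alpha} < \frac{1}{p} < \frac{N}{N + \alpha}.
\end{equation}
For other exponents, \eqref{eqC} has no nontrivial sufficiently regular solution of finite action \cite[theorem 2]{MVS}.
By a solution we mean a critical point in \(H^1 (\R^N)\) of the action
\[
 \A (u) = \frac{1}{2} \int_{\R^N} \abs{\nabla u}^2 + \abs{u}^2 - \frac{1}{2p} \int_{\R^N} \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^p .
\]
With \(u^+ = \max (u, 0)\) and \(u^- = \min (u, 0)\), three constraints are attached to \(\A\):
\begin{align*}
 \Ne_0 &= \bigl\{u \in H^1 (\R^N) \setminus \{0\} \st \dualprod{\A' (u)}{u} = 0\bigr\},\\
 \Ne_\odd &= \bigl\{u \in \Ne_0 \st u (x', -x_N) = - u (x', x_N)\bigr\},\\
 \Ne_\nod &= \bigl\{u \in H^1 (\R^N) \st u^\pm \ne 0 \text{ and } \dualprod{\A' (u)}{u^\pm} = 0\bigr\}.
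\end{align*}
The infima of \(\A\) on these sets are denoted by \(c_0\), \(c_\odd\) and \(c_\nod\).
The level \(c_0\) is positive and achieved, and the solutions at this level, the groundstates, do not change sign
\cite[theorems 1 and 3]{MVS}.

Ghimenti and Van Schaftingen proved that \(c_\odd\) is achieved by a solution and that
\begin{equation}
\label{eqStrict}
 c_\odd < 2 c_0
\end{equation}
\cite[theorem 1 and proposition 2.4]{GVS}.
They also proved that \(c_\nod\) is achieved by a nodal solution when \(p > 2\) \cite[theorem 2]{GVS},
and, with Moroz, when \(p = 2\) \cite[theorem 1]{GMVS}.
Since every nodal solution belongs to \(\Ne_\nod\), the level
\[
 c_* = \inf \bigl\{\A (u) \st u \text{ is a nodal solution of \eqref{eqC}}\bigr\}
\]
is therefore achieved when \(p \ge 2\), and then \(c_* = c_\nod\).
A nodal solution at the level \(c_*\) is called a \emph{minimal action nodal solution}.

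In the locally sublinear case \(p < 2\) this method breaks down, because \(c_\nod = c_0\) is not achieved \cite[theorem 3]{GVS}.
Whether a minimal action nodal solution exists nonetheless was left open in \cite{GVS}.
Our main result is that it always does.

\begin{theorem}
\label{theoremExistence}
If \(\frac{N - 2}{N + \alpha} < \frac{1}{p} < \frac{N}{N + \alpha}\), then \eqref{eqC} has a nodal solution
\(u \in H^1 (\R^N) \cap C^2 (\R^N)\) such that \(\A (u) = c_*\).
The set of these solutions is compact in \(H^1 (\R^N)\) up to translations, and
\[
 c_0 < c_* \le c_\odd < 2 c_0.
\]
\end{theorem}

In particular \(c_\nod < c_*\) when \(p < 2\).
By \eqref{eqStrict}, a minimizing sequence of nodal solutions converges up to translations and a subsequence
(proposition~\ref{propositionCompactness}).
The difficulty is to show that the limit changes sign. We do this at every level of the action.

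\begin{theorem}
\label{theoremClosed}
If \(\frac{N - 2}{N + \alpha} < \frac{1}{p} < \frac{N}{N + \alpha}\), then the set of nodal solutions of \eqref{eqC}
is closed in \(H^1 (\R^N)\).
\end{theorem}

For \(p \ge 2\), theorem~\ref{theoremClosed} follows by testing the equation against \(u^-\).
For \(p < 2\) this gives nothing. A positive solution then decays like \(\abs{x}^{-\sigma}\), where
\(\sigma = (N - \alpha)/(2 - p)\) \cite{MVS, XZZ}.
At infinity the equation has two stable states \(\pm (I_\alpha \ast \abs{u}^p)^{1/(2 - p)}\),
and switching between them far from the origin costs arbitrarily little action.
We show that such a remote interface cannot be in equilibrium.
We divide the solution by a positive function that dominates it and solves a related equation (proposition~\ref{propositionEnvelope}),
in the spirit of the decomposition of Lassoued and Mironescu for Ginzburg--Landau energies \cite{LassouedMironescu}.
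The quotient solves an equation of Allen--Cahn type whose weights behave like \(\abs{x}^{-2 \sigma}\).
Because \(\sigma > N\), the leading terms of its Poho\v zaev identity all have the same sign at infinity.
The proof does not use the uniqueness or the nondegeneracy of positive solutions,
which are the subject of the recent works \cite{FLZ, XZZ}.

\bigbreak

Two further questions in \cite{GVS} ask whether minimal action nodal solutions are axially symmetric and whether they are odd;
the latter is problem~1 in \cite{Guide}.
Ruiz and Van Schaftingen proved by an asymptotic analysis that they are odd with respect to a hyperplane
if \(p \ge 2\) and \(\alpha\) is close to \(0\), or if \(p > 2\) and \(\alpha\) is close to \(N\) \cite{RVS}.
The next two theorems are not perturbative.

\begin{theorem}
\label{theoremAxial}
If \(N \ge 2\), \(\alpha \le 2\) and \(\frac{N - 2}{N + \alpha} < \frac{1}{p} \le \frac{1}{2}\), then every minimal action nodal solution
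of \eqref{eqC} is axially symmetric: after a rigid motion, it depends only on \(\abs{x'}\) and \(x_N\).
\end{theorem}

This covers the Schr\"odinger--Newton equation, as well as every \(\alpha\) in the plane.

\begin{theorem}
\label{theoremOdd}
If \(\alpha \le 2\) and \(\frac{N - 2}{N + \alpha} < \frac{1}{p} \le \frac{1}{2}\), then a minimal action nodal solution of \eqref{eqC}
that vanishes on a hyperplane is odd with respect to that hyperplane.
In particular, if \(N = 1\), then for every \(\alpha \in (0, 1)\) and every \(p \ge 2\) one has \(c_\nod = c_\odd\),
and every minimal action nodal solution is odd with respect to a point.
\end{theorem}

The proofs build on the reflection method of Lopes \cite{Lopes}, in its nonlocal form \cite{LopesMaris, FrankLieb},
and on the use of the Borsuk--Ulam theorem by Mari\c{s} \cite{Maris}.
These works treat minimizers under integral constraints.
The Nehari nodal constraint is in general destroyed by reflection, and we restore it by a concavity argument in four parameters
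(proposition~\ref{propositionReflection}).

Unlike theorem~\ref{theoremExistence}, the symmetry results are partial.
We have not been able to prove or disprove oddness for all \(\alpha\) when \(N \ge 2\).
We also leave open the axial symmetry when \(\alpha > 2\), where reflection positivity fails,
and both symmetry questions when \(p < 2\).

\section{Minimal action nodal solution}

We prove here theorems~\ref{theoremExistence} and \ref{theoremClosed}.
We write \(\norm{\cdot}\) for the norm of \(H^1 (\R^N)\) and \(\norm{\cdot}_s\) for that of \(L^s (\R^N)\), and we set
\[
 q = \frac{2 N p}{N + \alpha}, \qquad
 \D (f, g) = \int_{\R^N} (I_\alpha \ast f)\, g, \qquad \D (f) = \D (f, f).
\]
The assumption \eqref{eqRange} says that \(q > 2\) and \((N - 2) q < 2N\).
The Hardy--Littlewood--Sobolev inequality \cite[theorem 4.3]{LiebLoss} reads
\begin{equation}
\label{eqHLS}
 \norm{I_\alpha \ast f}_s \le C \norm{f}_t \qquad \text{if \(1 < t < \tfrac{N}{\alpha}\) and \(\tfrac{1}{s} = \tfrac{1}{t} - \tfrac{\alpha}{N}\)}.
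\end{equation}
Hence \(\D\) is a continuous bilinear form on \(L^{2N/(N + \alpha)} (\R^N)\).
It is positive definite, since \(I_\alpha = I_{\alpha/2} \ast I_{\alpha/2}\).

Every solution \(u\) belongs to \(L^1 (\R^N) \cap C^2 (\R^N)\) and to \(W^{2, s} (\R^N)\) for all \(s > 1\) \cite[proposition 4.1]{MVS}.
Thus \(u\) is bounded and tends to \(0\) at infinity, its potential \(V = I_\alpha \ast \abs{u}^p\) is bounded and continuous, and
\begin{equation}
\label{eqIntegral}
 u = G \ast \bigl(V \abs{u}^{p - 2} u\bigr),
\end{equation}
where \(G\) is the Bessel kernel, that is, the integrable fundamental solution of \(-\Delta + 1\).
This kernel is positive and radially decreasing, and \(\int_{\R^N} G = 1\).
Moreover, \(G\) and \(\nabla G\) are integrable against every power of \(\jb{x} = (1 + \abs{x}^2)^{1/2}\).
In particular, a nontrivial nonnegative solution is positive everywhere.

\subsection{Compactness}

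Below twice the groundstate level, solutions cannot split.
The argument is the usual one of concentration--compactness.

\begin{proposition}[Compactness of solutions]
\label{propositionCompactness}
Let \((u_n)_{n \in \N}\) be a sequence of nontrivial solutions such that \(\A (u_n) \to c < 2 c_0\).
Up to translations and a subsequence, it converges strongly in \(H^1 (\R^N)\).
\end{proposition}

\begin{proof}
Put \(\kappa = \frac{p - 1}{2p}\). We have \(\norm{u_n}^2 = \D (\abs{u_n}^p) = \A (u_n)/\kappa \ge c_0/\kappa\).
The sequence is thus bounded in \(H^1 (\R^N)\) and, by \eqref{eqHLS}, \(\norm{u_n}_q\) stays away from \(0\).
By the lemma of Lions \cite[lemma 2.3]{MVS}, we may assume after translations and extraction that \(u_n\) converges weakly and almost everywhere
to some \(u \ne 0\).
Then \(I_\alpha \ast \abs{u_n}^p\) converges weakly in \(L^{2N/(N - \alpha)} (\R^N)\),
and \(\abs{u_n}^{p - 2} u_n \varphi\) converges strongly in \(L^{2N/(N + \alpha)} (\R^N)\) for every test function \(\varphi\).
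Hence \(u\) is a solution and \(\A (u) \ge c_0\).

Let \(v_n = u_n - u\). By the Brezis--Lieb lemma \cite[lemma 2.5]{MVS},
\(\abs{u_n}^p - \abs{v_n}^p \to \abs{u}^p\) strongly in \(L^{2N/(N + \alpha)} (\R^N)\), while \(\abs{v_n}^p \to 0\) weakly in that space.
Therefore \(\D (\abs{v_n}^p)\) and \(\norm{v_n}^2\) both tend to \(\ell = (c - \A (u))/\kappa\).
The definition of \(c_0\) gives \(\D (\abs{v}^p) \le (\kappa/c_0)^{p - 1} \norm{v}^{2p}\) for every \(v \in H^1 (\R^N)\).
If \(\ell > 0\), it follows that \(\kappa \ell \ge c_0\), and so \(c \ge 2 c_0\). Hence \(\ell = 0\).
\end{proof}

\subsection{Uniform decay}

When \(p < 2\), we set
\[
 \sigma = \frac{N - \alpha}{2 - p} \qquad \text{and} \qquad \omega (x) = \jb{x}^{-\sigma}.
\]
Since \(p > 1 + \frac{\alpha}{N}\), we have
\begin{equation}
\label{eqSigma}
 \sigma > N, \qquad (p - 1) \sigma > \alpha, \qquad p \sigma > N + \alpha, \qquad \jb{x}^{\alpha - N} \omega^{p - 1} = \omega.
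\end{equation}
We shall often use the elementary bounds
\begin{equation}
\label{eqConvolutions}
 (G + \abs{\nabla G}) \ast \omega \le C \omega
 \qquad \text{and} \qquad
 I_\alpha \ast \jb{\cdot}^{-s} \le C \jb{\cdot}^{\alpha - N} \quad \text{if \(s > N\)}.
\end{equation}
The next proposition gives the upper bound known for positive solutions \cite{MVS, XZZ},
without any sign condition and uniformly along a convergent sequence.

\begin{proposition}[Uniform decay]
\label{propositionDecay}
Assume that \(p < 2\). If a sequence \((u_n)_{n \in \N}\) of solutions converges in \(H^1 (\R^N)\), then it converges uniformly,
and there exists \(C > 0\) such that for every \(n \in \N\),
\[
 \abs{u_n} + \abs{\nabla u_n} \le C \omega \qquad \text{in \(\R^N\)}.
\]
\end{proposition}

\begin{proof}
Let \(V_n = I_\alpha \ast \abs{u_n}^p\).
Splitting the convolution at a suitable radius shows that for \(1 \le t < N/\alpha\),
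\begin{equation}
\label{eqRieszSup}
 \norm{I_\alpha \ast f}_\infty \le C \norm{f}_\infty^{1 - \alpha t/N} \norm{f}_t^{\alpha t/N}.
\end{equation}

We first bound \(M = \norm{u_n}_\infty\), and we may assume that \(M \ge 1\).
Since \(\norm{u_n}_q \le C\), the inequality \eqref{eqRieszSup} with \(t = q/p\) gives \(V_n \le C M^{q - p}\),
whence \(\abs{\Delta u_n} \le C M^{q - 1}\).
The mean value inequality on balls of radius \(r\) yields
\[
 M \le C r^2 M^{q - 1} + C r^{-N/q}.
\]
With \(r^2 = \varepsilon M^{2 - q}\) and \(\varepsilon\) small, we get \(M \le C M^{N (q - 2)/(2q)}\).
The last exponent is smaller than \(1\), so \(M \le C\).

We next bound \(\norm{u_n}_1\). By \eqref{eqIntegral} and H\"older's inequality,
\[
 \norm{u_n}_1 \le \int_{\R^N} V_n \abs{u_n}^{p - 1} \le \norm{V_n}_{1/(2 - p)} \norm{u_n}_1^{p - 1}.
\]
Define \(t \in (1, N/\alpha)\) by \(1/t = 2 - p + \alpha/N\). By \eqref{eqHLS},
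\(\norm{u_n}_1^{2 - p} \le C \norm{u_n}_{pt}^p\).
If \(pt \ge 2\), the right-hand side is bounded.
Otherwise, interpolation between \(L^1\) and \(L^2\) bounds it by \(C \norm{u_n}_1^{2/t - p}\), and \(2/t - p < 2 - p\).
In both cases \(\norm{u_n}_1 \le C\).

By \eqref{eqIntegral}, the gradients \(\nabla u_n\) are uniformly bounded.
The convergence in \(L^2 (\R^N)\) is therefore uniform, and
\[
 m (r) = \sup_{n \in \N} \sup_{\abs{x} \ge r} \abs{u_n (x)} \to 0 \qquad \text{as \(r \to \infty\)}.
\]
We split \(\abs{u_n}^p\) into its parts inside and outside \(B_r\), and apply \eqref{eqRieszSup} with \(t = 1\) to the second part.
This gives \(V_n \le C r^{\alpha - N} + C m (r)^{p (N - \alpha)/N}\) outside \(B_{2r}\).
Since \(\int_{\R^N \setminus B_r} G \le C r^{-\sigma}\), we deduce from \eqref{eqIntegral} that
\[
 m (3r) \le C r^{\alpha - N} m (r)^{p - 1} + C m (r)^{\frac{p (N - \alpha)}{N} + p - 1} + C r^{-\sigma}.
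\]
By Young's inequality, the first term is at most \(\varepsilon m (r) + C_\varepsilon r^{-\sigma}\).
The exponent in the second term exceeds \(1\), because \(2 - p < (N - \alpha)/N\).
Hence for \(r\) large,
\[
 m (3r) \le 3^{-\sigma - 1} m (r) + C r^{-\sigma},
\]
and by iteration \(m (r) \le C r^{-\sigma}\). Thus \(\abs{u_n} \le C \omega\).
By \eqref{eqSigma} and \eqref{eqConvolutions}, we then have \(V_n \abs{u_n}^{p - 1} \le C \omega\),
and \eqref{eqIntegral} gives \(\abs{\nabla u_n} \le C \omega\).
\end{proof}

\subsection{Positive envelope}
\label{sectionEnvelope}

In this subsection \(p < 2\), and \((u_n)_{n \in \N}\) is a sequence of solutions that converges in \(H^1 (\R^N)\) to a positive solution \(u\).
By proposition~\ref{propositionDecay}, we can discard finitely many terms and assume that
\begin{equation}
\label{eqCore}
 \inf_{n \in \N} \inf_{B_1} u_n > 0.
\end{equation}
For each \(R \ge 1\) we fix \(\chi \in C^\infty (\R^N; [0, 1])\) such that \(\chi = 0\) in \(B_R\) and \(\chi = 1\) outside \(B_{2R}\).
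We write \(f \asymp g\) when \(C^{-1} g \le f \le C g\).

We compare \(u_n\) with a positive solution of the problem in which the source of the potential is frozen near the origin.
Outside \(B_{2R}\) the source is not frozen, so that it does not oscillate at the zeros of \(u_n\).

\begin{proposition}[Existence of an envelope]
\label{propositionEnvelope}
There exists \(R_0 \ge 1\) such that for every \(R \ge R_0\) and every \(n \in \N\), there is a function \(w_n \in C^2 (\R^N)\)
that satisfies \(w_n \ge \abs{u_n}\) and
\begin{equation}
\label{eqEnvelope}
 -\Delta w_n + w_n = W_n w_n^{p - 1}, \qquad W_n = I_\alpha \ast \bigl((1 - \chi) \abs{u_n}^p + \chi w_n^p\bigr).
\end{equation}
Moreover \(W_n \in C^1 (\R^N)\) and, with constants independent of \(n\) and \(R\),
\begin{equation}
\label{eqEnvelopeBounds}
 w_n \asymp \omega, \qquad \abs{\nabla w_n} \le C \omega, \qquad W_n \asymp \jb{x}^{\alpha - N}, \qquad u \ge C^{-1} \omega.
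\end{equation}
\end{proposition}

\begin{proof}
For a nonnegative function \(v\), let
\[
 T (v) = G \ast \Bigl[\Bigl(I_\alpha \ast \bigl((1 - \chi) \abs{u_n}^p + \chi v^p\bigr)\Bigr) v^{p - 1}\Bigr].
\]
The map \(T\) preserves the order, and \(T (\abs{u_n}) \ge \abs{u_n}\) by \eqref{eqIntegral}.
Since \(\chi \omega^p \le R^{-\alpha} \jb{x}^{\alpha - p \sigma}\) and \(p \sigma - \alpha > N\),
proposition~\ref{propositionDecay} and \eqref{eqConvolutions} give
\[
 T (K \omega) \le C_0 \bigl(1 + K^p R^{-\alpha}\bigr) K^{p - 1} \omega,
\]
where \(C_0\) does not depend on \(K\), \(R\) or \(n\).
We choose \(K\) such that \(K^{2 - p} \ge 2 C_0\) and \(K \omega \ge \abs{u_n}\) for every \(n\),
and then \(R_0 \ge 1\) such that \(R_0^\alpha \ge K^p\).
For \(R \ge R_0\), the iterates \(T^j (K \omega)\) decrease and stay above \(\abs{u_n}\).
By dominated convergence, their limit \(w_n\) satisfies
\begin{equation}
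\label{eqEnvelopeIntegral}
 w_n = G \ast \bigl(W_n w_n^{p - 1}\bigr), \qquad \abs{u_n} \le w_n \le K \omega.
\end{equation}
By \eqref{eqCore} and \eqref{eqConvolutions}, \(W_n \asymp \jb{x}^{\alpha - N}\).
Hence \(w_n\) is positive and of class \(C^1\), and \(\abs{\nabla w_n} \le C \omega\).

Since \(G\) is bounded from below on \(B_2\), the equation in \eqref{eqEnvelopeIntegral} implies that for every \(x \in \R^N\),
\[
 \inf_{B_1 (x)} w_n \ge C^{-1} \jb{x}^{\alpha - N} \Bigl(\inf_{B_1 (x)} w_n\Bigr)^{p - 1}.
\]
The infimum is positive, so \(w_n \ge C^{-1} \omega\). The same argument applies to \(u\), in view of \eqref{eqIntegral}.

Finally, the source of \(W_n\) is of class \(C^1\) and its gradient is bounded by a multiple of \(\omega^p\).
Thus \(W_n\) and \(W_n w_n^{p - 1}\) are of class \(C^1\) with bounded gradients, and \(w_n\) is a classical solution of \eqref{eqEnvelope}.
\end{proof}

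The Poho\v zaev identity will involve the logarithmic derivatives of \(w_n\) and \(W_n\).

\begin{proposition}[Asymptotics of the envelope]
\label{propositionAsymptotics}
Let \(\beta = \min (1, \alpha)\). For every \(R \ge R_0\) there exists \(C > 0\) such that for every \(n \in \N\) and \(x \in \R^N\),
\[
 \abs{x \cdot \nabla \log w_n (x) + \sigma} + \abs{x \cdot \nabla \log W_n (x) + N - \alpha} \le C \jb{x}^{-\beta}.
\]
\end{proposition}

\begin{proof}
We drop the index \(n\); the constants may depend on \(R\) but not on \(n\).
The fields \(\psi = \nabla \log w\) and \(\Psi = \nabla \log W\) are uniformly bounded, by the previous proof and \eqref{eqConvolutions}.
Define
\[
 P f = w^{-1}\, G \ast \bigl(W w^{p - 1} f\bigr).
\]
Then \(P 1 = 1\), and by \eqref{eqEnvelopeBounds} the kernel of \(P\) is positive and at most \(C G (x - y) \jb{x - y}^\sigma\).
In particular, \(P\) preserves bounds of the form \(O (\jb{x}^{-s})\) for \(s \in [0, 1]\).
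Differentiating \eqref{eqEnvelopeIntegral}, we obtain
\begin{equation}
\label{eqPsi}
 \psi - (p - 1) P \psi = P \Psi.
\end{equation}

\setcounter{claim}{0}
\begin{claim}
\label{claimResolvent}
If \(s \in [0, 1]\), \(f\) is bounded and \(\abs{f - (p - 1) P f} \le \jb{x}^{-s}\), then \(\abs{f} \le C \jb{x}^{-s}\).
\end{claim}
\begin{proofclaim}
The function \(b (x) = (\Lambda + \abs{x})^{-s}\) satisfies \(b (y) \le (1 + \abs{x - y}/\Lambda)\, b (x)\), so that \(P b \le (1 + C/\Lambda)\, b\).
We fix \(\Lambda \ge 1\) such that \((p - 1)(1 + C/\Lambda) < 1\).
Since \(f\) is bounded, \(f = \sum_{j \ge 0} (p - 1)^j P^j (f - (p - 1) P f)\), and the series is dominated by a multiple of \(b\).
\end{proofclaim}

\begin{claim}
\label{claimPotential}
If \(\tau \in [0, 1]\) and \(\psi = O (\jb{x}^{-\tau})\), then for \(\abs{x} \ge 1\),
\[
 \Psi (x) = (\alpha - N) \frac{x}{\abs{x}^2} + O \bigl(\abs{x}^{-\tau - \beta}\bigr).
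\]
\end{claim}
\begin{proofclaim}
Let \(\varrho = (1 - \chi) \abs{u_n}^p + \chi w^p\). Since \(\varrho = w^p\) outside \(B_{2R}\), we have
\(\varrho \le C \jb{y}^{-p \sigma}\) and \(\abs{\nabla \varrho} \le C \jb{y}^{-p \sigma - \tau}\).
Fix \(x\) with \(r = \abs{x} \ge 1\). Multiplying \(I_\alpha\) by a cut-off function at scale \(r\), we get a smooth function \(J\) such that
\(0 \le J \le I_\alpha\), \(J = I_\alpha\) outside \(B_{r/2}\), and \(\abs{D^j J} \le C r^{\alpha - N - j}\) for \(j = 0, 1, 2\).
On the one hand,
\[
 \bigl((I_\alpha - J) \ast \varrho\bigr) (x) \le C r^{\alpha - p \sigma},
 \qquad
 \bigl\lvert \bigl((I_\alpha - J) \ast \nabla \varrho\bigr) (x) \bigr\rvert \le C r^{\alpha - p \sigma - \tau}.
\]
On the other hand, for \(j = 0, 1\) and \(y \in \R^N\),
\[
 \abs{D^j J (x - y) - D^j I_\alpha (x)} \le C r^{\alpha - N - j} \min (1, \abs{y}/r) \le C r^{\alpha - N - j - \beta} \abs{y}^\beta.
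\]
As \(p \sigma > N + \beta\), we have \(\int_{\R^N} \abs{y}^\beta \varrho (y) \dif y \le C\), and therefore
\begin{align*}
 W (x) &= \norm{\varrho}_1\, I_\alpha (x) + O \bigl(r^{\alpha - N - \beta}\bigr),\\
 \nabla W (x) &= \norm{\varrho}_1 \nabla I_\alpha (x) + O \bigl(r^{\alpha - N - \beta - \tau}\bigr).
\end{align*}
The claim follows because \(\nabla I_\alpha (x) = (\alpha - N) I_\alpha (x)\, x/\abs{x}^2\) and \(W (x) \asymp r^{\alpha - N}\).
\end{proofclaim}

By the two claims and \eqref{eqPsi}, the bound \(\psi = O (\jb{x}^{-\tau})\) implies the same bound with the exponent \(\min (1, \tau + \beta)\).
Starting from \(\tau = 0\), we reach \(\tau = 1\) in finitely many steps.
Claim~\ref{claimPotential} then gives \(\Psi = O (\jb{x}^{-1})\) and the announced estimate for \(W\).

The function \(z (x) = x \cdot \psi (x) + \sigma\) is now known to be bounded.
We take the scalar product of \eqref{eqPsi} with \(x\), and replace \(x\) by the integration variable inside the integrals defining \(P\).
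This produces an error \(O (\jb{x}^{-1})\). Since \((2 - p) \sigma = N - \alpha\), we find
\[
 z - (p - 1) P z = P \bigl(x \cdot \Psi + N - \alpha\bigr) + O \bigl(\jb{x}^{-1}\bigr) = O \bigl(\jb{x}^{-\beta}\bigr),
\]
and we conclude by claim~\ref{claimResolvent}.
\end{proof}

\subsection{Persistence of the change of sign}

We are ready to show that a limit of nodal solutions is nodal.

\begin{proof}[Proof of theorem~\ref{theoremClosed}]
Let \((u_n)_{n \in \N}\) be a sequence of nodal solutions that converges to \(u\) in \(H^1 (\R^N)\), and let \(V_n = I_\alpha \ast \abs{u_n}^p\).
Then \(u\) is a solution, and \(u \ne 0\) because \(\A (u) \ge c_0\).
We suppose by contradiction that \(u\) does not change sign. We may assume that \(u > 0\).

If \(p \ge 2\), then by the inequalities of H\"older and Sobolev,
\[
 \norm{u_n^-}^2 = \int_{\R^N} V_n \abs{u_n^-}^p
 \le C \Bigl(\int_{\{u_n < 0\}} \bigl(V_n \abs{u_n}^{p - 2}\bigr)^\frac{q}{q - 2}\Bigr)^{1 - \frac{2}{q}} \norm{u_n^-}^2.
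\]
By \eqref{eqHLS}, \(V_n \abs{u_n}^{p - 2}\) converges in \(L^{q/(q - 2)} (\R^N)\).
Along a subsequence, the indicator function of \(\{u_n < 0\}\) tends to \(0\) almost everywhere.
The last integral thus tends to \(0\), which is incompatible with \(u_n^- \ne 0\).

From now on \(p < 2\), and we are in the setting of section~\ref{sectionEnvelope}.
For some \(R \ge R_0\) to be chosen, let \(w = w_n\) and \(W = W_n\) be given by proposition~\ref{propositionEnvelope}.
We omit the index \(n\) on the functions
\[
 \eta = \frac{u_n}{w}, \qquad g = 1 - \abs{\eta}^p, \qquad \delta = \chi w^p g.
\]
We have \(\eta \in C^2 (\R^N)\), \(\abs{\eta} \le 1\) and \(\abs{\nabla \eta} \le C\).
Also \(g\) and \(\delta\) are nonnegative and of class \(C^1\), and \(W - V_n = I_\alpha \ast \delta\).
Since \(\dive (w^2 \nabla \eta) = w \Delta u_n - u_n \Delta w\), the equations \eqref{eqC} and \eqref{eqEnvelope} give
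\begin{equation}
\label{eqQuotient}
 - \dive (w^2 \nabla \eta) + W w^p F' (\eta) = - (I_\alpha \ast \delta)\, w^p \abs{\eta}^{p - 2} \eta,
\end{equation}
where
\[
 F (s) = \frac{s^2 - 1}{2} - \frac{\abs{s}^p - 1}{p}.
\]
The function \(F\) is positive on \((-1, 1)\), \(F (\pm 1) = F' (\pm 1) = 0\) and \(F'' (\pm 1) = 2 - p > 0\).
Together with \eqref{eqSigma} and \eqref{eqEnvelopeBounds}, this shows that
\begin{equation}
\label{eqComparable}
 F (\eta) \asymp g^2 \qquad \text{and} \qquad W w^p \asymp w^2 \asymp \omega^2.
\end{equation}
We define
\[
 e_n = \omega^2 \bigl(\abs{\nabla \eta}^2 + g^2\bigr) \qquad \text{and} \qquad E_n = \int_{\R^N} e_n.
\]
Then \(E_n\) is finite. It is positive, because \(u_n\) vanishes somewhere.

To estimate the nonlocal terms, we set \(\Q (f) = \int_{\R^N} \jb{x}^{-\alpha} \omega^2 f^2\).
Since \((p - 1) \sigma > \alpha\), the function \(\jb{x}^{\alpha/2} \omega^{p - 1}\) belongs to \(L^{2N/\alpha} (\R^N)\).
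By H\"older's inequality, \(\norm{\omega^p f}_{2N/(N + \alpha)}^2 \le C \Q (f)\), and so by \eqref{eqHLS},
\begin{equation}
\label{eqBilinear}
 \D \bigl(\omega^p \abs{f_1}, \omega^p \abs{f_2}\bigr) \le C \Q (f_1)^{1/2} \Q (f_2)^{1/2}.
\end{equation}
So far, no constant depends on \(n\) or \(R\).

\setcounter{claim}{0}
\begin{claim}
\label{claimEscape}
If \(R\) is large enough, then for every \(L \ge 1\), as \(n \to \infty\),
\[
 \int_{B_L} e_n = o (E_n) \qquad \text{and} \qquad \Q (g) = o (E_n).
\]
\end{claim}
\begin{proofclaim}
Take \(\zeta \in C^1_c (B_{2L}; [0, 1])\) such that \(\zeta = 1\) on \(B_L\) and \(\abs{\nabla \zeta} \le 2/L\).
When \(n\) is large, \(u_n \ge u/2\) on \(B_{2L}\).
By \eqref{eqEnvelopeBounds}, \(\eta\) is then bounded from below on \(B_{2L}\) by a positive constant independent of \(L\), \(R\) and \(n\).
On this ball we thus have
\[
 1 - \eta \le g \le p (1 - \eta), \qquad
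 F' (\eta) (\eta - 1) = \eta^{p - 1} (1 - \eta^{2 - p}) (1 - \eta) \ge C^{-1} g^2.
\]
We test \eqref{eqQuotient} against \(\zeta^2 (\eta - 1)\). By \eqref{eqComparable} and \eqref{eqBilinear},
\[
 \int_{\R^N} \zeta^2 e_n \le \frac{C}{L} E_n + C \Q (\chi g)^{1/2} \Q (\zeta g)^{1/2}.
\]
Now \(\Q (\zeta g) \le \int_{\R^N} \zeta^2 e_n\) and \(\chi^2 \jb{x}^{-\alpha} \le R^{-\alpha} \zeta^2 + L^{-\alpha}\).
By Young's inequality,
\[
 \int_{\R^N} \zeta^2 e_n \le C_1 R^{-\alpha} \int_{\R^N} \zeta^2 e_n + C_1 \bigl(L^{-1} + L^{-\alpha}\bigr) E_n,
\]
where \(C_1\) does not depend on \(L\), \(R\) or \(n\). If \(R^\alpha \ge 2 C_1\), it follows that
\[
 \limsup_{n \to \infty} \frac{1}{E_n} \int_{B_L} e_n \le 2 C_1 \bigl(L^{-1} + L^{-\alpha}\bigr).
\]
The left-hand side is nondecreasing in \(L\), so it vanishes for every \(L\).
The second assertion follows from the first, since \(\Q (g) \le \int_{B_L} e_n + L^{-\alpha} E_n\).
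\end{proofclaim}

We now fix such an \(R\), and allow the constants to depend on it.

\begin{claim}
\label{claimPohozaev}
There exist \(L \ge 1\) and \(C > 0\) such that for every \(n \in \N\),
\[
 E_n \le C \int_{B_L} e_n + C \Q (g).
\]
\end{claim}
\begin{proofclaim}
We multiply \eqref{eqQuotient} by \(x \cdot \nabla \eta\) and integrate by parts over \(B_r\).
The boundary terms are \(O (r^{N - 2 \sigma})\).
The integrand on the right-hand side is \(O (\jb{x}^{1 - 2 \sigma})\), which is integrable because \(2 \sigma > N + 1\).
Letting \(r \to \infty\), we obtain the Poho\v zaev identity
\begin{equation}
\label{eqPohozaev}
 \int_{\R^N} a\, w^2 \abs{\nabla \eta}^2 + b\, W w^p F (\eta) = \frac{1}{p} \int_{\R^N} (I_\alpha \ast \delta)\, w^p\, x \cdot \nabla g,
\end{equation}
where
\[
 a = 1 - \frac{N}{2} - x \cdot \nabla \log w, \qquad
 b = - N - x \cdot \nabla \log W - p\, x \cdot \nabla \log w.
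\]
By proposition~\ref{propositionAsymptotics}, \(a\) and \(b\) are uniformly bounded and, as \(\abs{x} \to \infty\), uniformly in \(n\),
\[
 a (x) \to 1 - \frac{N}{2} + \sigma > 0 \qquad \text{and} \qquad b (x) \to p \sigma - \alpha > 0.
\]
In view of \eqref{eqComparable}, there exists \(L \ge 2R\), independent of \(n\), such that the left-hand side of \eqref{eqPohozaev} is at least
\(C^{-1} E_n - C \int_{B_L} e_n\).

On the right-hand side we write \(w^p\, x \cdot \nabla g = x \cdot \nabla \delta + h\), where
\[
 h = (1 - \chi)\, w^p\, x \cdot \nabla g - g\, x \cdot \nabla (\chi w^p).
\]
By proposition~\ref{propositionAsymptotics} again, \(\abs{h} \le C \omega^p \bigl(g + \mathbf{1}_{B_{2R}} \abs{\nabla \eta}\bigr)\).
Hence by \eqref{eqBilinear},
\[
 \int_{\R^N} (I_\alpha \ast \delta)\, h \le C \Q (g) + C \int_{B_{2R}} e_n.
\]
For the remaining term, let \(\delta_\lambda (x) = \delta (\lambda x)\). By homogeneity,
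\[
 \D \Bigl(\delta_\lambda + \delta, \frac{\delta_\lambda - \delta}{\lambda - 1}\Bigr) = \frac{\lambda^{-N - \alpha} - 1}{\lambda - 1}\, \D (\delta).
\]
Since \(\delta + \abs{\nabla \delta} \le C \omega^p\), the integrand on the left is \(O (\jb{x}^{1 - 2 \sigma})\) uniformly for \(\lambda\) near \(1\).
By dominated convergence as \(\lambda \to 1\),
\[
 \int_{\R^N} (I_\alpha \ast \delta)\, x \cdot \nabla \delta = - \frac{N + \alpha}{2}\, \D (\delta) \le 0.
\]
The claim follows by inserting these estimates into \eqref{eqPohozaev}.
\end{proofclaim}

Claims~\ref{claimEscape} and \ref{claimPohozaev} give \(E_n = o (E_n)\), which contradicts \(E_n > 0\).
\end{proof}

\subsection{Existence of a minimal action nodal solution}

It remains to combine compactness and closedness.

\begin{proof}[Proof of theorem~\ref{theoremExistence}]
The odd solution of \cite[theorem 1]{GVS} is nodal, so \(c_* \le c_\odd < 2 c_0\) by \eqref{eqStrict}.
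Let \((u_n)_{n \in \N}\) be any sequence of nodal solutions such that \(\A (u_n) \to c_*\).
By proposition~\ref{propositionCompactness}, it converges in \(H^1 (\R^N)\), up to translations and a subsequence,
to a function \(u\) with \(\A (u) = c_*\).
By theorem~\ref{theoremClosed}, \(u\) is a nodal solution. This proves both the existence and the compactness.
Finally \(c_* > c_0\), since otherwise \(u\) would be a groundstate that changes sign.
\end{proof}

\section{Symmetry of minimal action nodal solutions}

In this section we prove theorems~\ref{theoremAxial} and \ref{theoremOdd}.
We assume that \(p \ge 2\), so that \(c_* = c_\nod\).

\subsection{Variational principle}

Given \(v \in H^1 (\R^N)\) with \(v^\pm \ne 0\), we define for \(s = (s_+, s_-) \in [0, \infty)^2\)
\[
 \gamma_v (s) = s_+^{1/p} v^+ + s_-^{1/p} v^- \qquad \text{and} \qquad f_v (s) = \A \bigl(\gamma_v (s)\bigr).
\]
As observed in \cite{GVS}, the function
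\[
 f_v (s) = \frac{s_+^{2/p}}{2} \norm{v^+}^2 + \frac{s_-^{2/p}}{2} \norm{v^-}^2 - \frac{1}{2p} \D \bigl(s_+ \abs{v^+}^p + s_- \abs{v^-}^p\bigr)
\]
is strictly concave and tends to \(-\infty\) at infinity. In \((0, \infty)^2\) we have
\begin{equation}
\label{eqGradient}
 \frac{\partial f_v}{\partial s_\pm} (s) = \frac{1}{p s_\pm} \dualprod{\A' (\gamma_v (s))}{\gamma_v (s)^\pm},
\end{equation}
so that \(\gamma_v\) maps an interior critical point into \(\Ne_\nod\).
The next proposition is stated in \cite[\S 2.1]{RVS}.
We give a proof because, when \(p = 2\), the maximum may lie on the boundary of the quadrant.

\begin{proposition}[Minimax inequality]
\label{propositionMinimax}
If \(p \ge 2\), \(v \in H^1 (\R^N)\) and \(v^\pm \ne 0\), then \(\max f_v \ge c_\nod\).
\end{proposition}

\begin{proof}
This is clear if the maximum point is interior, which is always the case when \(p > 2\).
Assume that \(p = 2\) and that the maximum point is, say, \((t, 0)\). Then \(t > 0\) and, with \(\varrho_\pm = \abs{v^\pm}^2\),
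\[
 \norm{v^+}^2 = \D (t \varrho_+, \varrho_+), \qquad \norm{v^-}^2 \le \D (t \varrho_+, \varrho_-), \qquad \max f_v = \tfrac{1}{4} \D (t \varrho_+).
\]
Given \(\varepsilon > 0\), we can therefore choose \(\lambda_\pm > 0\) such that
\[
 \norm{v^\pm}^2 + \frac{\lambda_\pm^2}{2} \norm{v^\pm}_2^2 = \D (t \varrho_+ + \varepsilon \varrho_-, \varrho_\pm).
\]
For large \(k \in \N\), define \(v_k\) by \(v_k^\pm = \bigl(1 + \lambda_\pm k^{-1} \sin (k x_1)\bigr) v^\pm\).
Then \(v_k^\pm \to v^\pm\) in \(L^q (\R^N)\) and, by the Riemann--Lebesgue lemma,
\(\norm{v_k^\pm}^2 \to \D (t \varrho_+ + \varepsilon \varrho_-, \varrho_\pm)\).
The quadratic polynomials \(f_{v_k}\) thus converge to a strictly concave one, whose critical point is \((t, \varepsilon)\).
For large \(k\), the critical point of \(f_{v_k}\) is interior, and hence
\[
 c_\nod \le \lim_{k \to \infty} \max f_{v_k} = \tfrac{1}{4} \D (t \varrho_+ + \varepsilon \varrho_-).
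\]
We conclude by letting \(\varepsilon \to 0\).
\end{proof}

As for local problems \cite{CCN, BWW}, the constraint \(\Ne_\nod\) is natural.

\begin{proposition}[Minimizers are solutions]
\label{propositionNatural}
If \(p \ge 2\), \(v \in \Ne_\nod\) and \(\A (v) = c_\nod\), then \(\A' (v) = 0\).
\end{proposition}

\begin{proof}
Otherwise, there exist \(\varphi \in H^1 (\R^N)\) and a ball \(U \subset H^1 (\R^N)\) centered at \(v\)
such that every \(z \in U\) changes sign and satisfies \(\dualprod{\A' (z)}{\varphi} < 0\).
The point \(s_0 = (1, 1)\) is the strict maximum point of \(f_v\).
If \(B\) is a small closed disc centered at \(s_0\), then
\[
 \gamma (s) = \gamma_v (s) + \dist (s, \partial B)\, \varphi
\]
and \(\gamma_v (s)\) belong to \(U\) for every \(s \in B\).
Thus \(\A \circ \gamma < f_v \le c_\nod\) in the interior of \(B\), and \(\A \circ \gamma = f_v < c_\nod\) on \(\partial B\).
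The continuous vector field on \(B\) with components \(\dualprod{\A' (\gamma (s))}{\gamma (s)^\pm}/(p s_\pm)\)
coincides with \(\nabla f_v\) on \(\partial B\), by \eqref{eqGradient}.
By strict concavity it points inwards there, so it has a zero \(s \in B\) by Brouwer's theorem.
Then \(\gamma (s) \in \Ne_\nod\) and \(\A (\gamma (s)) < c_\nod\), a contradiction.
\end{proof}

\subsection{Reflection across a hyperplane}

Let \(\Pi\) be an affine hyperplane, \(\theta\) the reflection across \(\Pi\), and \(H_1\), \(H_2\) the open half-spaces bounded by \(\Pi\).
We rely on two known results.

The first is \emph{reflection positivity} \cite[theorem 1.2]{FrankLieb} (see also \cite{LopesMaris}).
Let \(\alpha \le 2\) and \(f \in L^{2N/(N + \alpha)} (\R^N)\), and let \(f_j\) be the \(\theta\)-invariant function that coincides with \(f\) on \(H_j\).
Then
\begin{equation}
\label{eqReflectionPositivity}
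 \D (f) \le \tfrac{1}{2} \bigl(\D (f_1) + \D (f_2)\bigr),
\end{equation}
and when \(\alpha < 2\), equality holds only if \(f = f \circ \theta\).

The second is \emph{unique continuation}: if \(Z \in H^2_{\mathrm{loc}} (\R^N; \R^k)\) satisfies \(\abs{\Delta Z} \le C \abs{Z}\)
and vanishes on a nonempty open set, then \(Z = 0\).
See \cite{Aronszajn} and \cite[\S 17.2]{Hormander}; for \(k > 1\), one sums the Carleman estimates of the components, as in \cite{Lopes}.

For a solution \(u\) with potential \(V = I_\alpha \ast \abs{u}^p\) and for a measurable set \(H\), we put
\[
 \mathcal{B}_\pm (H) = \int_H \abs{\nabla u^\pm}^2 + \abs{u^\pm}^2 - V \abs{u^\pm}^p.
\]
Note that \(\mathcal{B}_\pm (\R^N) = 0\).

\begin{proposition}[Reflection principle]
\label{propositionReflection}
Assume that \(p \ge 2\) and \(\alpha \le 2\), and let \(u\) be a minimal action nodal solution.
\begin{enumerate}[(i)]
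 \item \label{itemEven} If \(u\) changes sign in both \(H_1\) and \(H_2\) and if \(\mathcal{B}_+ (H_1) = \mathcal{B}_- (H_1) = 0\), then \(u \circ \theta = u\).
 \item \label{itemOdd} If \(u = 0\) on \(\Pi\), then \(u \circ \theta = -u\).
\end{enumerate}
\end{proposition}

\begin{proof}
In case \eqref{itemEven}, we denote by \(\Omega_k\) the four sets \(H_j \cap \{\pm u > 0\}\).
In case \eqref{itemOdd}, we denote by \(\Omega_k\) the two sets \(H_j \cap \{u \ne 0\}\), which are nonempty by unique continuation.
In both cases,
\[
 a_k = \int_{\Omega_k} \abs{\nabla u}^2 + \abs{u}^2 = \int_{\Omega_k} V \abs{u}^p > 0.
\]
This is the assumption in case \eqref{itemEven}. In case \eqref{itemOdd} it follows by testing the equation against \(\mathbf{1}_{H_j} u \in H^1 (\R^N)\).
Moreover \(\sum_k a_k = \norm{u}^2 = \D (\abs{u}^p)\).

Given numbers \(t_k \ge 0\), let \(v = \sum_k t_k \mathbf{1}_{\Omega_k} u\).
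Let \(v_j \in H^1 (\R^N)\) be the extension of \(v \vert_{H_j}\) that is even across \(\Pi\) in case \eqref{itemEven} and odd in case \eqref{itemOdd}.
The functions \(v_1\) and \(v_2\) depend on disjoint sets of parameters, which we choose so as to maximize \(\A (v_1)\) and \(\A (v_2)\).
Then \(\A (v_j) \ge c_\nod\). In case \eqref{itemEven} this is proposition~\ref{propositionMinimax}.
In case \eqref{itemOdd} it holds because \(v_j \in \Ne_0\) is odd, and therefore belongs to \(\Ne_\nod\).

We now use \eqref{eqReflectionPositivity} with \(f = \abs{v}^p\), and the identity
\[
 \D (\abs{v}^p) = 2 \sum_k t_k^p a_k - \D (\abs{u}^p) + \D \bigl(\abs{v}^p - \abs{u}^p\bigr).
\]
Since \(p \ge 2\), we have \(\frac{t^2}{2} - \frac{t^p}{p} \le \frac{1}{2} - \frac{1}{p}\) for every \(t \ge 0\), and so
\[
\begin{split}
 c_\nod \le \frac{\A (v_1) + \A (v_2)}{2}
 &\le \frac{1}{2} \sum_k t_k^2 a_k - \frac{1}{2p} \D (\abs{v}^p)\\
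 &= \sum_k \Bigl(\frac{t_k^2}{2} - \frac{t_k^p}{p}\Bigr) a_k + \frac{1}{2p} \norm{u}^2 - \frac{1}{2p} \D \bigl(\abs{v}^p - \abs{u}^p\bigr)\\
 &\le \A (u) - \frac{1}{2p} \D \bigl(\abs{v}^p - \abs{u}^p\bigr) \le c_\nod.
\end{split}
\]
All these inequalities are thus equalities. As \(\D\) is positive definite, \(t_k = 1\) for every \(k\).
Hence \(v_1 = u\) on \(H_1\), \(\A (v_1) = c_\nod\), and equality holds in \eqref{eqReflectionPositivity} for \(f = \abs{u}^p\).
We also have \(v_1 \in \Ne_\nod\); in case \eqref{itemEven}, this is because the maximum is reached at an interior point.
By proposition~\ref{propositionNatural}, \(v_1\) is a solution. Let \(V_1 = I_\alpha \ast \abs{v_1}^p\).

If \(\alpha < 2\), the equality case of \eqref{eqReflectionPositivity} gives \(\abs{v_1} = \abs{u}\), so that \(V_1 = V\).
Then \(Z = u - v_1\) solves \(-\Delta Z + Z = V \abs{u}^{p - 2} Z\) and vanishes on \(H_1\). By unique continuation, \(u = v_1\).

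If \(\alpha = 2\), then \(-\Delta V = \abs{u}^p\) and \(-\Delta V_1 = \abs{v_1}^p\).
Since \(p \ge 2\) and \(u\), \(v_1\), \(V\), \(V_1\) are bounded, the pair \(Z = (u - v_1, V - V_1)\) satisfies \(\abs{\Delta Z} \le C \abs{Z}\).
On the nonempty open set \(H_1 \cap \{u \ne 0\}\) we have \(u = v_1\), and thus \(V = V_1\) by the equation \eqref{eqC}.
By unique continuation, \(u = v_1\) again.
\end{proof}

\subsection{Axial symmetry}

We need many hyperplanes that satisfy the assumptions of proposition~\ref{propositionReflection}~\eqref{itemEven}.
The conditions \(\mathcal{B}_\pm (H_1) = 0\) do not suffice: they hold, for instance, on the nodal hyperplane of an odd solution.
A correction term removes these spurious zeros.

\begin{proof}[Proof of theorem~\ref{theoremAxial}]
Let \(u\) be a minimal action nodal solution. For a measurable set \(H\), we define
\[
 \mu_\pm (H) = \int_{H \cap \{\pm u > 0\}} \bigl(V \abs{u}^{p - 2}\bigr)^\frac{q}{q - 2}.
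\]
These are finite nonzero measures, by \eqref{eqHLS}.
If \(H\) is a half-space, the inequalities of H\"older and Sobolev give
\[
 \int_H V \abs{u^\pm}^p \le C \mu_\pm (H)^{1 - \frac{2}{q}} \int_H \abs{\nabla u^\pm}^2 + \abs{u^\pm}^2,
\]
with \(C\) independent of \(H\). We can thus fix \(\varepsilon > 0\) such that \(2 \varepsilon < \mu_\pm (\R^N)\) and
\begin{equation}
\label{eqSmall}
 \mu_\pm (H) < \varepsilon \quad \Longrightarrow \quad \mathcal{B}_\pm (H) \ge 0.
\end{equation}

For \(y = (e, h)\) in the unit sphere \(\mathbb{S}^N\) of \(\R^N \times \R\), let \(H_y = \{x \in \R^N \st x \cdot e > h\}\).
Up to a null set, \(H_{-y}\) is the complement of \(H_y\). We define \(\Phi = (\Phi_+, \Phi_-) : \mathbb{S}^N \to \R^2\) by
\[
 \Phi_\pm (y) = \mathcal{B}_\pm (H_y) + \bigl(\varepsilon - \mu_\pm (H_y)\bigr)^+ - \bigl(\varepsilon - \mu_\pm (H_{-y})\bigr)^+ .
\]
The map \(\Phi\) is continuous by dominated convergence, and it is odd because \(\mathcal{B}_\pm (\R^N) = 0\).

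If \(\mu_\pm (H_y) < \varepsilon\), then \(\mu_\pm (H_{-y}) > \varepsilon\), and \(\Phi_\pm (y) > 0\) by \eqref{eqSmall}.
At a zero \(y\) of \(\Phi\) we have therefore \(\mu_\pm (H_y) \ge \varepsilon\) and, by oddness, \(\mu_\pm (H_{-y}) \ge \varepsilon\).
It follows that \(H_y\) is a genuine half-space, that \(u\) changes sign on both sides of \(\partial H_y\), and that \(\mathcal{B}_\pm (H_y) = 0\).
By proposition~\ref{propositionReflection}, \emph{\(u\) is even across \(\partial H_y\) whenever \(\Phi (y) = 0\)}.

If \(X \subset \R^N\) is a linear subspace of dimension at least \(2\), then by the Borsuk--Ulam theorem \(\Phi\) has a zero on the sphere
\(\mathbb{S}^N \cap (X \times \R)\). So \(u\) is even across a hyperplane whose normal lies in \(X\).
Applying this \(N - 1\) times, we find \(N - 1\) mutually orthogonal hyperplanes of symmetry.
After a rigid motion they are the hyperplanes \(\{x_i = 0\}\) with \(1 \le i \le N - 1\), and then \(u (-x', x_N) = u (x', x_N)\).

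Finally, let \(e \in \R^{N - 1} \times \{0\}\) be a unit vector and let \(y = (e, 0)\).
The isometry \((x', x_N) \mapsto (-x', x_N)\) preserves \(u\) and \(V\), and it exchanges \(H_y\) and \(H_{-y}\).
Hence \(\Phi (y) = \Phi (-y) = - \Phi (y)\), that is, \(\Phi (y) = 0\).
The function \(u\) is thus even across every hyperplane that contains the \(x_N\)-axis, and it depends only on \(\abs{x'}\) and \(x_N\).
\end{proof}

\subsection{Odd symmetry}

The last theorem follows from the odd case of the reflection principle.

\begin{proof}[Proof of theorem~\ref{theoremOdd}]
The first assertion is proposition~\ref{propositionReflection}~\eqref{itemOdd}.
If \(N = 1\), then \(\alpha < 1\) and the hyperplanes are the points.
A minimal action nodal solution is continuous and changes sign, so it vanishes at some point and is odd with respect to that point.
One of its translates belongs to \(\Ne_\odd\), whence \(c_\odd \le c_* = c_\nod\).
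The reverse inequality is part of theorem~\ref{theoremExistence}.
\end{proof}

\end{document}
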